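# Curvature of general Doubly Special Relativity theories and the rigidity of flat momentum space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the relative-locality connection, torsion and curvature of an arbitrary composition law of momenta, at every point and to all orders in the Planck length. Away from the origin, the curvature defined by non-associativity need not be the Riemann tensor of the connection. We prove that it vanishes for every commutative law with the left inverse property, which settles a proposal of Jafari. Our main result is a converse to the flatness of κ-Poincaré and of the Magueijo-Smolin (MS) theory. Every DSR theory with a flat connection has a de Sitter, anti-de Sitter or Minkowski momentum metric which this connection preserves. Associativity, isotropy and the existence of a metric are not assumed. For isotropic theories, the κ-Poincaré and MS connections are the only flat ones. We also find all isotropic DSR connections for which the two notions of curvature agree.

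## I. Introduction

Doubly special relativity (DSR) deforms the addition of momenta while keeping a relativity principle. Relative locality [1] turns the deformed addition into a connection on momentum space.

Jafari [2] computed the connection, torsion and curvature at every point for κ-Poincaré [3] and for the MS theory [4], and found zero curvature in both cases. He proposed that the curvature of every Abelian DSR theory vanishes, at least at the origin. He regarded general formulas for non-Abelian theories as intractable.

Here we obtain those formulas and use them to determine which DSR theories can be flat. Two tensors must be distinguished: the curvature $R$, defined by non-associativity, and the Riemann tensor $\mathcal R$ of the connection. We call a law **flat** if $\mathcal R=0$ everywhere, and **consistent** if $R=\mathcal R$ everywhere.

Sections II and III review earlier work and fix the definitions. Section IV treats an arbitrary law, Sec. V the Abelian laws, and Sec. VI a general DSR theory. The main results, Theorems 4 and 5 and Corollary 6, are in Secs. VII and VIII. Sections IX and X give physical consequences. All statements hold in a neighbourhood of zero momentum and are exact in the Planck length $l$.

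## II. Curvature from the composition law: what is known?

Exact results have mostly been obtained model by model. Gubitosi and Mercati [5] treated κ-Poincaré and noted that associativity gives zero curvature. Banburski and Freidel [6] treated Snyder momentum space. Ivetić and Mignemi [7] computed the Snyder connection, but could not compute $R$ exactly. They argued that $R$ should be the Riemann tensor if the definitions are consistent.

General laws have been studied to order $l^2$. At that order Amelino-Camelia, Gubitosi and Palmisano [8] found a necessary condition for a connection to come from a law. Astuti and Freidel [9] classified the Lorentz covariant laws to the same order.

Carmona, Cortés and Relancio [10] start from a maximally symmetric metric and construct relativistic laws from its isometries. Among these, κ-Poincaré is the isotropic associative deformation; see also [11]. Our argument goes in the other direction and derives the metric.

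In loop theory, the connection used here is Kikkawa's canonical connection. He computed its torsion and curvature at the identity for loops with the left inverse property [12]. The tangent commutator and associator of a loop go back to Akivis [13].

## III. Relative locality theory

Momentum space is a neighbourhood of $0$ in a vector space $V$. A *law* is a smooth map $\oplus$ with $p\oplus0=0\oplus p=p$. Write $L_kq=k\oplus q$. The law translated to $k$ is

$$p\oplus_kq=L_k\big(L_k^{-1}p\oplus L_k^{-1}q\big).$$

The *left inverse property* is $\ominus k\oplus(k\oplus q)=q$. When it holds, this is the formula of [1]. We assume it only where stated.

We use $x,y,z$ for tangent vectors and evaluate the following derivatives at $p=q=r=k$:

$$\Gamma_k(x,y)=-\partial_p\partial_q(p\oplus_kq)(x,y),$$

$$a_k(x,y,z)=\partial_p\partial_q\partial_r\big[(p\oplus_kq)\oplus_kr-p\oplus_k(q\oplus_kr)\big](x,y,z).$$

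The connection is $\nabla_xy=\partial_xy+\Gamma(x,y)$. The first slot is the direction of differentiation; the opposite convention is discussed in [8]. The torsion and curvature are

$$T(x,y)=\Gamma(x,y)-\Gamma(y,x),\qquad R(x,y)z=a(x,y,z)-a(y,x,z).$$

The Riemann tensor is $\mathcal R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$.

## IV. Connection, torsion and curvature for an arbitrary law

### A. At the origin of the momentum space

Expand

$$p\oplus q=p+q+B(p,q)+\tfrac12D'(p,p;q)+\tfrac12D(p;q,q)+\cdots .$$

Then $\Gamma_0=-B$. The symmetric coefficient $D'$ drops out of the curvature:

$$R_0(x,y)z=-B(T_0(x,y),z)-B(x,B(y,z))+B(y,B(x,z))-D(x;y,z)+D(y;x,z). \tag{1}$$

### B. At an arbitrary point $k$

Define a frame $E_k$ and a symmetric map $S_k$ by

$$k\oplus q=k+E_kq+\tfrac12S_k(q,q)+O(q^3).$$

Since $L_k$ carries $\oplus$ to $\oplus_k$, the chain rule gives

$$\Gamma_k(E_kx,E_ky)=-E_kB(x,y)-S_k(x,y). \tag{2}$$

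The associator of $\oplus$ vanishes when any argument is zero, so it begins with its trilinear term. Only the linear part of $L_k$ acts on that term. Therefore

$$T_k(E_kx,E_ky)=E_kT_0(x,y),\qquad R_k(E_kx,E_ky)E_k=E_kR_0(x,y). \tag{3}$$

Define the connection form by $\nabla_{Ex}(Ey)=EA_xy$. Adding $(\partial_{Ex}E)y$ to (2) gives

$$E_kA_xy=\partial_p\partial_q\big[(k\oplus p)\oplus q-k\oplus(p\oplus q)\big]_{p=q=0}(x,y). \tag{4}$$

Thus $[Ex,Ey]=E\,C(x,y)$, where

$$C(x,y)=A_xy-A_yx-T_0(x,y). \tag{5}$$

The Riemann tensor is

$$E^{-1}\mathcal R(Ex,Ey)E=\partial_{Ex}A_y-\partial_{Ey}A_x+[A_x,A_y]-A_{C(x,y)}. \tag{6}$$

By (4), $A=0$ at the origin and $(\partial_xA_y)z=a_0(x,y,z)$ there. Hence $\mathcal R_0=R_0$.

**Theorem 1.** *Equations (1)–(6) hold for every law. In particular:*

*(a) $R$ vanishes everywhere if and only if $R_0=0$. Associative laws are flat, and flat laws are consistent.*

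*(b) A connection comes from a law if and only if its torsion has constant components in some frame and $\nabla T=0$ at the origin.*

*Proof.* Part (a) and the necessity in (b) follow from (3), (4), (6) and $\mathcal R_0=R_0$.

For sufficiency, let $F$ be such a frame, normalized by $F_0=1$. Let $x\mapsto A'_x$ be its connection form at the origin. Each $A'_x$ annihilates $T_0$, because $\nabla T=0$ there. So $T$ is also constant in the frame $E_k=F_k\exp(-A'_k)$, which is parallel at the origin. Set

$$p\oplus q=p+E_pq+\tfrac12S_p(q,q),\qquad S_p(x,y)=E_p\Gamma_0(x,y)-\Gamma_p(E_px,E_py). \tag{7}$$

Constancy of $T$ makes $S_p$ symmetric. Also $S_0=0$ and $B=-\Gamma_0$. So (7) is a law, and (2) returns $\Gamma$. ∎

The condition $\nabla T=0$ at the origin is the one found in [8]. Part (a) shows that the vanishing of $R$ "to all orders" tests only the terms of order $l$ and $l^2$ in the law. The vanishing of $\mathcal R$ is a stronger statement.

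## V. Connection, torsion and curvature for Abelian theories

A law which is ordinary addition in nonlinear variables is associative. By Theorem 1 it has $T=R=\mathcal R=0$ everywhere. This is the proposal of [2] in the sense meant there. A stronger statement holds.

**Theorem 2.** *A commutative law with the left inverse property has $T=R=0$ at every point.*

*Proof.* Commutativity gives $T_0=0$ and $a_0(x,y,z)=-a_0(z,y,x)$. It also makes the cyclic sum of $a_0$ vanish.

The left inverse property gives $(\ominus p\oplus p)\oplus r=\ominus p\oplus(p\oplus r)$, with $\ominus p=-p+O(p^2)$. Hence $a_0(x,x,z)=0$. So $a_0$ is totally antisymmetric, and its cyclic sum is $3a_0$. Thus $a_0=0$, and (3) finishes the proof. ∎

For Lorentz covariant laws at order $l^2$ this agrees with [9].

From now on $V=\mathbb R^4$, with Minkowski product $\eta=\langle\,,\rangle$ of signature $(-+++)$ and $p^2=\langle p,p\rangle$. We identify bivectors with elements of $\mathfrak h=\mathfrak{so}(1,3)$ by

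$$(x\wedge y)z=\langle y,z\rangle x-\langle x,z\rangle y .$$

The inverse property is needed in Theorem 2. The commutative law $(1+l^2\langle p,q\rangle)(p+q)$ has $R_0(x,y)=l^2x\wedge y$ by (1).

Moreover, $R$ cannot be replaced by $\mathcal R$ in the theorem. Define $r=-(p\oplus q)$ implicitly by

$$p+q+r+l^4(p^2+q^2+r^2)(p^2p+q^2q+r^2r)=0. \tag{8}$$

The left side is symmetric in $p,q,r$ and odd. So this Lorentz covariant law is commutative and has the left inverse property, with $\ominus p=-p$. Thus $T=R=0$ everywhere. But (2) gives

$$\Gamma_k(y,y)=l^4\big[12k^2\langle k,y\rangle y+4k^2y^2k+8\langle k,y\rangle^2k\big]+O(k^7).$$

For $x,y,z\perp k$ it follows that

$$\mathcal R(x,y)z=-2l^4k^2(x\wedge y)z+O(k^6).$$

This law is not consistent, and no change of variables turns it into special relativity.

## VI. Connection, torsion and curvature for a general DSR theory

We call a law a **DSR theory** if there are coordinates in which the Lorentz group acts linearly on single momenta and

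$$\Lambda(p\oplus q)=\Lambda p\oplus\Lambda_pq \tag{9}$$

for all $\Lambda$ near the identity. Here $\Lambda_p$ is a Lorentz transformation which may depend on $p$. This dependence is the usual back-reaction [5].

The class contains the MS theory and all Lorentz covariant laws. It also contains every law whose left translations are isometries of a maximally symmetric metric, such as κ-Poincaré and Snyder. In that case $\Lambda_p=L_{\Lambda p}^{-1}\Lambda L_p$ [10].

### A. At the origin of the momentum space

Define a metric $g$ and a torsion-free connection $\nabla^0$ by

$$g_k(E_kx,E_ky)=\langle x,y\rangle,\qquad \Gamma^0_k(E_kx,E_ky)=-S_k(x,y).$$

Equation (9) gives $\Lambda E_k=E_{\Lambda k}\Lambda_k$ and $\Lambda S_k(x,y)=S_{\Lambda k}(\Lambda_kx,\Lambda_ky)$. Hence $g$ and $\nabla^0$ are Lorentz invariant.

From here on, tensors are written in the frame $E$. By (2), $\nabla=\nabla^0+K$, where $K$ has the constant components $K_xy=-B(x,y)$.

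There is no invariant tensor of rank three, so $\partial g=0$ at the origin. This says that $K_x\in\mathfrak h$. Thus $T(x,y)=K_xy-K_yx$ determines $K$, by the usual contorsion formula.

For an endomorphism $Y$, put $(Y\cdot K)_y=[Y,K_y]-K_{Yy}$. Then $\nabla_xK=A_x\cdot K$. The formula for the curvature of a shifted connection reads

$$\mathcal R(x,y)=\mathcal R^0(x,y)+(A_x\cdot K)_y-(A_y\cdot K)_x-[K_x,K_y]+K_{T(x,y)}. \tag{10}$$

At the origin $A=0$, and $\mathcal R^0$ is a Lorentz invariant tensor obeying the first Bianchi identity. So it equals $c\,x\wedge y$ there, for some constant $c$. With (3) we obtain the following.

**Theorem 3.** *For every DSR theory, at every point,*

$$R(x,y)=c\,x\wedge y-[K_x,K_y]+K_{T(x,y)}. \tag{11}$$

*The curvature is thus fixed by the leading-order torsion and one constant.*

Let $n$ be the unit time direction. For $K_x=l\,x\wedge n$ we get $R(x,y)=(c-l^2)x\wedge y$, and κ-Poincaré has $c=l^2$. The MS theory has $K=0$ and $c=0$. The Snyder theory has $K=0$, and (11) gives the curvature expected in [7].

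### B. At an arbitrary point $k$

We will compare tensors along mass shells. Let $k$ be small and non-null, and put $u=E_k^{-1}k$. Such points are dense, so continuous identities proved there hold everywhere. We use three facts.

**(i)** The stabilizer of $k$ preserves $g_k$. So $u$ is non-null, and the components of an invariant tensor are invariant under the stabilizer of $u$, which is $\mathfrak{so}(3)$ or $\mathfrak{so}(1,2)$.

**(ii)** When $k$ moves to $\Lambda k$, both $u$ and these components transform by $\Lambda_k$. Since $k\mapsto u$ is a local diffeomorphism, $u$ covers an open piece of a hyperboloid $u^2=\text{const}\ne0$. The scalar coefficients of invariant tensors stay constant on this piece.

**(iii)** The hyperboloid is an irreducible quadric. A polynomial in $u$ which vanishes on an open piece of it vanishes on all of it. Its even and odd parts then vanish there separately.

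**Lemma 1.** *In a consistent DSR theory with $T\neq0$, we have $\nabla g=-2\,d\sigma\otimes g$ for a Lorentz invariant function $\sigma$ with $\sigma(0)=0$.*

*Proof.* Since $K_x$ is skew, $Q=\nabla g=\nabla^0g$ is invariant. Identify symmetric forms with symmetric tensors, and write $\odot$ for the symmetric product. By (i),

$$Q_y=b_0\langle u,y\rangle\eta+b_1\,u\odot y+b_2\langle u,y\rangle\,u\odot u .$$

By (11), $\mathcal R=R$ annihilates $g$. The Ricci identity then gives

$$\mathcal R^0(x,y)\cdot g+K_x\cdot Q_y-K_y\cdot Q_x=0 .$$

By (i), the first term is a combination of $u\odot(x\wedge y)u$ and $u\odot(J(x\wedge y))u$, where $J$ is the Hodge star. It is even in $u$, and the other terms are odd. By (ii) and (iii),

$$b_1\big[K_xu\odot y-K_yu\odot x+u\odot T(x,y)\big]+2b_2\,u\odot\big(\langle u,y\rangle K_xu-\langle u,x\rangle K_yu\big)=0 .$$

Take $x,y\perp u$. The first two terms in the square bracket lie in $S^2(u^\perp)$, so $b_1T(x,y)=0$. The spaces $\Lambda^2(u^\perp)$ for four independent vectors $u$ span $\Lambda^2V$. Since $T\ne0$, we get $b_1=0$.

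Suppose $b_2\ne0$. Taking $y=u$ gives $K_xu=0$ whenever $x\perp u$, for all $u$ in an open cone. For each such $x$, the skew map $K_x$ vanishes on the hyperplane $x^\perp$. It has rank at most one, so it is zero. These $x$ span $V$, contradicting $T\neq0$. So $b_2=0$.

Thus $\nabla g=-2\omega\otimes g$ for a smooth invariant one-form $\omega$. Finally $0=\mathcal R\cdot g=-2\,d\omega\otimes g$, so $\omega=d\sigma$. ∎

In this situation $\hat g=e^{2\sigma}g$ is invariant, $\nabla\hat g=0$, and $\nabla^0$ is the Levi-Civita connection of $\hat g$. Also

$$A_x=Y_x+\omega(x)1,\qquad Y_x\in\mathfrak h,\qquad \omega(x)=\tau\langle u,x\rangle .$$

For an endomorphism $Z$ of $V$, put $\hat Z(x\wedge y)=Zx\wedge y+x\wedge Zy$. No nonzero Weyl tensor is invariant under the stabilizer of $u$. Therefore

$$\mathcal R^0(x,y)=c\,x\wedge y+\hat P(x\wedge y),\qquad P=\lambda1+\nu\,u\otimes u .$$

The scalars $\tau,\lambda,\nu$ are constant along each shell. Subtracting (11) from (10) gives the equation we need:

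$$(Y_x\cdot K)_y-(Y_y\cdot K)_x=\omega(x)K_y-\omega(y)K_x-\hat P(x\wedge y). \tag{12}$$

## VII. Flat DSR theories

**Theorem 4.** *Every flat DSR theory has a Lorentz invariant metric $\hat g$ of constant sectional curvature, with $\hat g_0=\eta$ and $\nabla\hat g=0$. Its curvature $c$ is fixed by the torsion through*

$$[K_x,K_y]-K_{T(x,y)}=c\,x\wedge y. \tag{13}$$

Equation (13) is the condition $R=0$. We first show that it restricts the left side of (12). Let $I_K$ be the vector space of all $\mathfrak h$-valued two-forms $(Y_x\cdot K)_y-(Y_y\cdot K)_x$, for linear maps $Y:V\to\mathfrak h$.

**Lemma 2.** *If (13) holds, then $\hat\Sigma\notin I_K$ for some traceless symmetric $\Sigma$.*

*Proof.* The claim is linear, so we may complexify. On $W=V\oplus\mathbb C$ define

$$M_x(y,t)=\big(K_xy+tx,\;-c\langle x,y\rangle\big).$$

Equation (13) gives $[M_x,M_y]=M_{T(x,y)}$. So the $M_x$ form a four-dimensional Lie algebra $\mathfrak m$ of traceless maps. No nonzero element of $\mathfrak m$ annihilates $o=(0,1)$. If $c\ne0$, then $\mathfrak m$ preserves the quadratic form $y^2+t^2/c$.

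(This is a Lie algebra with a metric of constant curvature, a class studied for example in [14]. We use no classification of such algebras.)

*Step 1: $\mathfrak m$ is solvable.* Otherwise $\mathfrak m=\mathfrak{sl}_2\oplus\mathbb C$, by Levi's theorem. As an $\mathfrak{sl}_2$-module, $W$ is nontrivial and orthogonal. For $c=0$ this holds because $W$ is the orthogonal module $V$ plus a trivial one. So $W$ is $\mathbf5$, $\mathbf3+\mathbf1+\mathbf1$ or $\mathbf2+\mathbf2+\mathbf1$.

- In the first case the centre acts as a traceless scalar, hence as zero. This is impossible.
- In the second case some nonzero element of $\mathfrak{sl}_2$ annihilates $o$. This is also impossible.
- In the third case $\mathfrak m$ preserves the trivial line, spanned by $f=(y,t)$. If $c\neq0$, then $f$ is non-null. If $c=0$, then $t\ne0$ and $\mathfrak mW\subset V$. Either way $\mathfrak mf=0$, so $K_xy+tx=0$ and $c\langle x,y\rangle=0$ for all $x$. For $c\ne0$ the second equation gives $y=0$. For $c=0$, pairing the first with $y$ gives $y=0$. Then $t=0$, a contradiction.

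*Step 2: an invariant plane.* A solvable subalgebra of $\mathfrak{so}(4,\mathbb C)$ or $\mathfrak{so}(5,\mathbb C)$ lies in a Borel subalgebra. It therefore preserves a totally isotropic plane and a line in that plane.

If $c=0$, apply this to the algebra of the $K_x$. We get an invariant totally isotropic plane $\Pi\subset V$. Put $w=0$.

If $c\ne0$, apply it to $\mathfrak m$. The invariant line cannot lie in $V$, so it is spanned by some $(v,1)$ with $v^2=-1/c$. The invariant plane also contains a vector $(m,0)$ with $m\ne0$ and $m^2=\langle m,v\rangle=0$. Put $w=cv$ and $\Pi=\operatorname{span}(w,m)$. Invariance of the line and of the plane gives

$$K_xw=(x\wedge w)w,\qquad K_xm=(x\wedge w)m+\chi(x)m$$

for a one-form $\chi$.

In both cases, let $m_1,m_2$ be a basis of $\Pi$, with $(m_1,m_2)=(w,m)$ if $c\neq0$. Put $N=m_1\wedge m_2$ and $K'_x=K_x-x\wedge w$. Use the invariant product $(x\wedge y,Y)=\langle x,Yy\rangle$ on $\mathfrak h$. In both cases there is a one-form $\chi$ with

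$$[K'_x,N]=\chi(x)N,\qquad (N,K'_x)=0 .$$

Since $(Y\cdot K)_y=[Y,K'_y]-K'_{Yy}+y\wedge Yw$, we find

$$\big(N,(Y\cdot K)_y\big)=\big(\chi(y)-\langle w,y\rangle\big)\,(N,Y).$$

Hence pairing $N$ with any element of $I_K$ gives a decomposable two-form.

*Step 3: the obstruction.* Pairing $N$ with $\hat\Sigma$ gives the two-form dual to

$$\Sigma m_1\wedge m_2+m_1\wedge\Sigma m_2 .$$

It is not decomposable if $m_1,m_2,\Sigma m_1,\Sigma m_2$ are independent. This happens exactly when the symmetric form $\langle\Sigma\,\cdot,\cdot\rangle$ pairs $\Pi$ with $\Pi^\perp$ nondegenerately.

If $c=0$, then $\Pi^\perp=\Pi$, and any form which is nondegenerate on $\Pi$ will do. If $c\ne0$, then $\Pi^\perp=\operatorname{span}(m,m')$ with $w,m,m'$ independent. Take $\langle\Sigma m,m\rangle=\langle\Sigma w,m'\rangle=1$, and let the other products among $w,m,m'$ vanish. Removing the trace of $\Sigma$ does not change the pairing. ∎

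*Proof of Theorem 4.* Suppose $T=0$. Then $c=0$, and $\nabla=\nabla^0$ is invariant, flat and torsion-free. In its normal coordinates $\Gamma=0$ and the Lorentz group acts linearly. Take $\hat g=\eta$ in these coordinates.

Suppose $T\neq0$. A flat theory is consistent, so Lemma 1 and (12) apply. Modulo $I_K$, the right side of (12) is a polynomial in $u$ which vanishes on an open piece of a hyperboloid. By (iii), its even part gives $\hat P\in I_K$ for every $u$ on the hyperboloid.

The differences $u\otimes u-u'\otimes u'$ span a nonzero Lorentz invariant space of traceless symmetric tensors. By irreducibility they span all such tensors. So $\nu\ne0$ would contradict Lemma 2.

Thus $\nu=0$, and the sectional curvature of $\hat g$ at each point is independent of the plane. By Schur's theorem it is constant. Its value at the origin is $c$. ∎

The hypothesis cannot be weakened to $R=0$. The torsion-free connection of (8) has $\mathcal R_0=0$ but $\mathcal R\not\equiv0$. So it preserves no metric of constant curvature.

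## VIII. Isotropic DSR theories

We call a DSR theory *isotropic* if $T_0$ is invariant under the spatial rotations. Nothing is required of the higher orders.

**Theorem 5.** *Up to a change of coordinates, the connections of consistent isotropic DSR theories are exactly the following.*

*(a) If $T=0$:*

$$\Gamma(x,y)=-\frac{(\partial_x\varphi)\,y+(\partial_y\varphi)\,x}{\varphi}. \tag{14}$$

*Here either $\varphi=1$, or $\varphi$ is any Lorentz invariant function with $\varphi(0)=1$ and Hessian $c\,\eta\neq0$ at the origin.*

*(b) If $T\ne0$:*

$$\Gamma_k(x,y)=\big(0,\;\alpha x_0\,\mathbf y+\beta e^{\alpha k_0}\,\mathbf x\times\mathbf y\big),\qquad(\alpha,\beta)\neq(0,0). \tag{15}$$

*In this case $g=-dk_0^2+e^{2\alpha k_0}d\mathbf k^2$.*

### A. Zero torsion

Put $h=cg$. Consistency says that $\mathcal R(x,y)z=h(y,z)x-h(x,z)y$. We use the standard centroaffine construction [15].

The second Bianchi identity gives $(\nabla_xh)(y,z)=(\nabla_yh)(x,z)$. Therefore the connection

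$$\widetilde\nabla_x(y,t)=\big(\nabla_xy+tx,\;\partial_xt-h(x,y)\big)$$

is flat. Parallel transport to the origin turns the section $(0,1)$ into a Lorentz equivariant map $F$ with values in $V\oplus\mathbb R$. It satisfies

$$\partial_x\partial_yF=dF(\Gamma(x,y))-h(x,y)F .$$

Write $F=(\pi,1)/\varphi$ and use $\pi$ as coordinates. Differentiating $\varphi F=(\pi,1)$ twice gives (14) and $cg=\partial^2\varphi/\varphi$. If $c=0$, then $\varphi$ is affine and invariant, so $\varphi=1$.

Conversely, (14) has Riemann tensor $h(y,z)x-h(x,z)y$ with $h=\partial^2\varphi/\varphi$. For $c\ne0$, put $g=h/c$ and $E=(\eta^{-1}g)^{-1/2}$. Then (7) is a Lorentz covariant law with this connection. It is consistent by (11). For $\varphi=1$, take ordinary addition. This proves (a).

The Snyder connection corresponds to $\varphi=\sqrt{1+c\pi^2}$.

### B. Nonzero torsion

Under rotations, $V=\mathbf1+\mathbf3$ and $\mathfrak h=\mathbf3+\mathbf3$. So the invariant tensors $K$ are

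$$K_x=\mu(x\wedge n),\qquad \mu=\alpha+\beta J .$$

Here $J^2=-1$, and we orient space so that $J(x\wedge n)$ acts as $\mathbf x\times$.

Put $Zx=Y_xn-\omega(x)n$, so that $\langle Zx,n\rangle=\omega(x)$. Since $(Y\cdot K)_y=\mu(y\wedge Yn)$, equation (12) becomes

$$\mu\hat Z=\hat P. \tag{16}$$

We show that $Z=P=0$.

*Case $\beta=0$.* Here $\alpha Z=P$, so $\lambda n+\nu\langle u,n\rangle u=\alpha\tau u$. Choosing $u$ not parallel to $n$ gives $\lambda=0$ and $\nu\langle u,n\rangle=\alpha\tau$. The product $\langle u,n\rangle$ varies along the shell, so $\nu=\tau=0$.

*Case $\beta\neq0$.* Write $Z=z_0+Z_a+Z_s$ and $P=r_0+P_s$. Here $z_0,r_0$ are scalars, $Z_a$ is skew, and $Z_s,P_s$ are traceless and symmetric.

The map $\hat Z_a=\operatorname{ad}Z_a$ commutes with $J$, while $\hat Z_s$ and $\hat P_s$ anticommute with it. So (16) splits into

$$\mu(2z_0+\operatorname{ad}Z_a)=2r_0,\qquad \beta J\hat Z_s=\hat P_s-\alpha\hat Z_s .$$

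Regard $\mathfrak h$ as a complex space by means of $J$. The trace of the first equation gives $\mu z_0=r_0$. Hence $z_0=r_0=0$, and then $Z_a=0$. In the second equation the left side is anti-self-adjoint and the right side is self-adjoint. So both sides vanish.

In both cases $P=0$, $\omega=0$ and $Y_xn=0$. Thus $g$ has constant curvature $c$, and the vector field $En$ is parallel for $\nabla$.

For $y\perp n$, equation (11) gives $R(n,y)n=(c-\alpha^2)y$. This must vanish, so $c=\alpha^2$. Moreover, writing $n$ for $En$,

$$\nabla^0_xn=\alpha\big(x+g(x,n)n\big).$$

This equation determines the field $n$ from its value at the origin. So $(\alpha,\beta)$ determines $g$, $n$ and $\nabla=\nabla^0+K$ up to a local isometry.

It remains to realize each pair $(\alpha,\beta)$. Take

$$(p\oplus q)_0=p_0+q_0,\qquad \mathbf{p\oplus q}=\mathbf p+e^{-\alpha p_0}\exp\!\big(-\beta e^{\alpha p_0/2}\,\mathbf p\times\big)\,\mathbf q . \tag{17}$$

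Its left translations are isometries of $-dk_0^2+e^{2\alpha k_0}d\mathbf k^2$, so it is a DSR theory. It has the left inverse property, with $\ominus p=(-p_0,-e^{\alpha p_0}\mathbf p)$.

Equation (2) gives (15), whose torsion at the origin is that of $K_x=\mu(x\wedge n)$. In the frame $E$, its Riemann tensor is

$$\mathcal R(x,y)z=\Big(0,\;\big[\alpha\beta(x_0\mathbf y-y_0\mathbf x)+\beta^2\,\mathbf x\times\mathbf y\big]\times\mathbf z\Big). \tag{18}$$

These components are constant, so $\mathcal R=R$ by (3). This proves (b). ∎

The $\beta$ term violates parity. It is a momentum-space version of Cartan's spiral staircase.

### C. The flat case

**Corollary 6.** *A flat isotropic DSR theory has the connection of either the MS theory or κ-Poincaré. In suitable coordinates the law is, respectively,*

$$p\oplus q=p+E_pq+O(q^3)$$

*or*

$$p\oplus q=\big(p_0+q_0,\;\mathbf p+e^{-lp_0}\Omega_p\mathbf q\big)+O(q^3).$$

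*Here $E_p=1+O(p^2)$, and $\Omega_p=1+O(p^2)$ is a rotation.*

*Proof.* In case (a), flatness gives $\Gamma=0$. This is the MS connection in its linearizing variables. In case (b), equation (18) forces $\beta=0$, and (15) is the κ-Poincaré connection with $l=\alpha$.

In case (b) the frame $E$ is orthonormal and sends $n$ to $\partial_0$, which gives its stated form. In both cases (2) gives $S=0$, and $B=-\Gamma_0$ fixes the first-order terms. ∎

## IX. Physical implications of the connection, torsion and curvature

Maximal symmetry of momentum space is a postulate in [1, 6, 10]. By Theorem 4 it is a consequence of the relativity principle whenever the connection is flat. The same is true of vanishing nonmetricity, with respect to $\hat g$ and in our index convention. The radius of momentum space is then fixed by the order-$l$ non-commutativity, through (13).

These conclusions do not rely on associativity. For example,

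$$p\oplus q=p+q+l^8\big(p^2q^2-\langle p,q\rangle^2\big)^2p$$

is covariant, has the left inverse property, and has $E=1$ and $\Gamma=0$. It is not associative, since a local group with $E=1$ is ordinary addition.

Theorem 5 also limits the reading of non-associativity as curvature. A consistent isotropic theory which conserves parity cannot have both torsion and curvature. This excludes the hybrid kinematics of [10], which lie strictly between κ-Poincaré and Snyder. For those theories $R$ and $\mathcal R$ differ at nonzero momentum.

## X. Tangent spacetime

Let $\xi$ be the coordinates conjugate to $k$, with $\{k_a,\xi^b\}=\delta_a^b$. The spacetime coordinates transported to the origin [1] are $X_x=\xi(E_kx)$. Equation (5) gives their bracket to all orders:

$$\{X_x,X_y\}=X_{T_0(x,y)}-X_{A_xy-A_yx}.$$

For associative laws $A=0$. This recovers $\{X^0,X^i\}=lX^i$ for κ-Poincaré and commuting coordinates for the MS theory.

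In general the bracket is not determined by the connection. The covariant law $p+(1+l^2p^2)q$ has $\Gamma=0$, but

$$C(x,y)=2l^2\big(\langle k,x\rangle y-\langle k,y\rangle x\big)\ne0 .$$

So its spacetime is non-commutative, although $T=R=\mathcal R=0$.

## XI. Conclusion

Equations (1)–(6) give the connection, the torsion and both curvatures of any composition law. The curvature of a commutative law with the left inverse property vanishes everywhere, though its Riemann tensor need not.

In a DSR theory, a flat connection forces a maximally symmetric momentum metric which the connection preserves. With isotropy, the two examples studied in [2] exhaust the flat connections. The consistent isotropic connections are (14) and (15).

Our results are local, and they assume that the back-reaction acts on one momentum, as in (9). One case is left open. For a consistent theory with anisotropic torsion and nonzero curvature, Lemma 1 gives an invariant parallel metric, but we have not determined whether that metric has constant curvature.

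## References

[1] G. Amelino-Camelia, L. Freidel, J. Kowalski-Glikman and L. Smolin, *The principle of relative locality*, Phys. Rev. D **84**, 084010 (2011).

[2] N. Jafari, *Curvature of κ-Poincaré and Doubly Special Relativity*, arXiv:2406.08514.

[3] S. Majid and H. Ruegg, Phys. Lett. B **334**, 348 (1994).

[4] J. Magueijo and L. Smolin, Phys. Rev. Lett. **88**, 190403 (2002).

[5] G. Gubitosi and F. Mercati, *Relative locality in κ-Poincaré*, arXiv:1106.5710.

[6] A. Banburski and L. Freidel, *Snyder momentum space in relative locality*, Phys. Rev. D **90**, 076010 (2014).

[7] B. Ivetić and S. Mignemi, *Relative-locality geometry for the Snyder model*, arXiv:1711.07438.

[8] G. Amelino-Camelia, G. Gubitosi and G. Palmisano, *Pathways to relativistic curved momentum spaces: de Sitter case study*, Int. J. Mod. Phys. D **25**, 1650027 (2016).

[9] V. Astuti and L. Freidel, *Lorentz invariant deformations of momentum space*, arXiv:1507.06459.

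[10] J. M. Carmona, J. L. Cortés and J. J. Relancio, *Relativistic deformed kinematics from momentum space geometry*, arXiv:1907.12298.

[11] J. M. Carmona, J. L. Cortés and J. J. Relancio, *Relativistic deformed kinematics from locality conditions in a generalized spacetime*, arXiv:1912.12885.

[12] M. Kikkawa, *Remarks on canonical connections of loops with the left inverse property*, Mem. Fac. Sci. Shimane Univ. **20**, 9 (1986).

[13] M. A. Akivis, *Local algebras of a multidimensional three-web*, Siberian Math. J. **17**, 3 (1976).

[14] M. Boucetta, *On Lorentzian Lie groups of nonzero constant curvature*, arXiv:2609.40017.

[15] K. Nomizu and T. Sasaki, *Affine Differential Geometry* (Cambridge University Press, 1994).
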